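# The homology of finite subset spaces and configuration spaces of closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Betti numbers of the finite subset spaces $\exp_k\Sigma$ of every closed surface, for all $k$ and over every field. The same calculation gives the mod $p$ Betti numbers of the unordered configuration spaces of closed surfaces, for every odd prime, genus and number of points. For an arbitrary finite connected complex $X$ we compute the mod 2 homology of $\exp_kX$, and show that in other characteristics the homology depends only on the cohomology ring of $X$.

## 1. Introduction

Let $\exp_kX$ be the space of nonempty subsets of $X$ with at most $k$ points. Let $B_kX$ be the subspace of subsets with exactly $k$ points. For a closed surface other than $S^2$ and $\mathbb{RP}^2$, the space $B_k\Sigma$ classifies the surface braid group.

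### Previous results

Tuffley [T1] computed the homology of $\exp_k$ of a graph as a step towards closed surfaces. In [T2] he found the rational homology of $\exp_kS^2$, the top homology groups of $\exp_k\Sigma$, and the cohomology of $\exp_3\Sigma_g$, where $\Sigma_g$ is the closed orientable surface of genus $g$. Mostovoy [M] recently found the rational homology and the top $d$ integral homology groups of $\exp_kS^d$. Taamallah [Ta] found the Euler characteristic of $\exp_kX$. To my knowledge, even the rational Betti numbers of $\exp_k\Sigma_g$ were unknown for $g\ge1$ and general $k$.

The homology of $B_k\Sigma$ is known mod 2 [BCT] and rationally [DK]. At odd primes, Bianchi and Stavrou [BS] computed it for orientable surfaces with one boundary component. For closed $\Sigma_g$ with $g\geq1$, only partial results were known. Extending Chen and Zhang [CZ], Idrissi and Roca i Lucio [IR] proved that $H_*(B_k\Sigma_1;\mathbb Z)$ has no $p$-torsion for $k<2p$, and that $H_{2p-2}(B_{2p}\Sigma_1;\mathbb Z)$ has $p$-torsion exactly when $p\ge5$. They leave open the rest of the case $k=2p$, the existence of 3-torsion for the torus, and the extension to larger $k$ and $g$.

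We determine all these Betti numbers. This gives the number of $p$-primary cyclic summands of each integral homology group, though not their orders.

### General complexes

Fix a coefficient field $\mathbb F$. Put $q=st$ and $Z=qt$. For a finite connected simplicial complex $X$ and a closed surface $\Sigma$, set
$$\mathcal E_X=\sum_{k\ge1,\,i}\dim\tilde H_i(\exp_kX)\,s^kt^i,\qquad \mathcal B_\Sigma=\sum_{k\ge0,\,i}\dim H_i(B_k\Sigma)\,s^kt^{2k-i}.$$
Let $\exp_k^*X$ consist of the subsets containing a base point $*$ and at most $k$ other points.

**Theorem A.**

(a) $\tilde H_*(\exp_kX;\mathbb Z)\cong\tilde H_*(\exp^*_kX;\mathbb Z)\oplus\tilde H_*(\exp^*_{k-1}X;\mathbb Z)$.

(b) If $\operatorname{char}\mathbb F\ne2$, the graded ring $H^*(X;\mathbb F)$ determines $\mathcal E_X$. If $X$ is a closed oriented manifold of even dimension, this ring also determines the Betti numbers of all $B_kX$.

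(c) Let $\mathbb F=\mathbb F_2$. Consider all pairs consisting of a basis element of some $\tilde H_n(X)$ and a possibly empty admissible Steenrod sequence $I$ of excess at most $n$ with no entry 1. Give such a pair the weight $w=2^{\operatorname{length}I}$ and the monomial $x=s^wt^{n+|I|}$. List the pairs so that $w_1\le w_2\le\cdots$. Then
$$\mathcal E_X=(1+s)\sum_j\frac{1-s^{w_j}}{1-s}\cdot\frac{x_j}{1-s^{w_j}tx_j}\prod_{i>j}\frac{1+x_i}{1-s^{w_i}tx_i}.$$

The configuration space statement in (b) was known rationally [FT]. For odd primes and $k\le3$, see [Zh].

### Orientable surfaces

Fix an odd prime $p$ and a genus $g\ge0$. The answer uses two linear functionals and a set of monomials.

**The functionals.** For $r\ge0$ put
$$A_r=\prod_{m>r}\frac{1+tq^{2p^m}}{1-t^2q^{2p^m}}.$$
For a polynomial $f(v)$, define $m_N$ and $m_N^r$ by
$$(x-x^{-1})f(x+x^{-1})=\sum_Nm_Nx^N,\qquad m_N^r=\sum_{j\in\mathbb Z}m_{N+2jp^r}.$$
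The coefficients of $f$ may be Laurent series in $q$. Set
$$h(f)=q\sum_{N>0}m_N(q^{-N}+tq^N)+q\sum_{r\ge1}(A_{r-1}-A_r)\sum_{0<N<p^r}m^r_N(q^{-N}+tq^N),$$
$$\iota(f)=m_1+\sum_{r\ge1}\Big((A_{r-1}-A_r)\,m^r_1+tq^{p^r}A_{r-1}\,m^r_{p^r-1}\Big).$$

**The monomials.** Let $\mathcal M$ be the set of monomials in exterior variables $\lambda_r$ and polynomial variables $\mu_r$, for $r\ge0$. A monomial $a$ has a degree $c(a)$, a level $d(a)$ and a multiset of $c(a)$ *costs*. These are additive over its factors:

| factor | degree | level | costs |
|---|---|---|---|
| $\lambda_r$ | 1 | $p^r$ | $2p^r-1$ |
| $\mu_r$ | 2 | $p^{r+1}$ | $p^{r+1}-1$, twice |

Let $\kappa_j(a)$ be the sum of the $j$ smallest costs, for $0\le j\le c(a)$. Put
$$\nu(a)=\max\{j:\kappa_j(a)\le g\},\qquad [a]=q^{2d(a)}t^{c(a)},\qquad\langle a\rangle=s^{\nu(a)}[a].$$
Let $\mathcal A_r$ be the set of monomials in $\mu_r,\lambda_{r+1},\mu_{r+1},\dots$, so that $\sum_{a\in\mathcal A_r}[a]=A_r$.

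Now define
$$K(v)=\frac{q(v+2)}{(1-q^2)^2},\qquad f_g(v)=\frac{K(v)^g-(-q)^{-g}}{qv+q^3+q^{-1}},\qquad\Theta=\frac{h(K^g)}{1-Z},$$
$$J=\iota(f_g)-q^{-3}\sum_{a\in\mathcal M}\sum_{j=1}^{\nu(a)}(-q)^{\kappa_j(a)-g}s^j[a].$$
Note that $f_g$ is a polynomial in $v$. For $\ell\ge2$, let $\beta_\ell$ be the coefficient of $w^\ell$ in
$$\frac{ZJ\,w^2}{1-Z}+\sum_{r\ge0}\sum_{a\in\mathcal A_r}\frac{\langle a\rangle\sum_{i=1}^{p-1}Z^{ip^r}\,w^{p^r+\nu(\lambda_ra)-\nu(a)}+\langle\lambda_ra\rangle Z^{(p-1)p^r}w^{(p-1)p^r+\nu(\mu_ra)-\nu(\lambda_ra)}}{1-Z^{p^{r+1}}}.\tag{1}$$

**Theorem B.** Over a field of odd characteristic $p$,
$$\mathcal E_{\Sigma_g}=\frac{1+s}{1+q}\Big(\Theta-1+(1+t)\sum_{\ell\ge2}(s+\dots+s^{\ell-1})\beta_\ell\Big),\tag{2}$$
$$\mathcal B_{\Sigma_g}=\frac{1+sq}{1+q}\,\Theta+\frac{s+q}{1+q}\Big(1+\sum_{\ell\ge2}(1+s^\ell t)\beta_\ell\Big).\tag{3}$$
In characteristic 0 the formulas hold in the coefficientwise limit $p\to\infty$. Thus the sums over $r$ in $h$ and $\iota$ disappear, and for $g\ge1$ the only remaining $\beta_\ell$ is
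$$\beta_2=\frac{Z}{1-Z}\big(1+m_1(f_g)-(-q)^{1-g}\big).$$

Write $\mathcal B_g^p$ for $\mathcal B_{\Sigma_g}$ in characteristic $p$.

**Corollary C.** If $p\ge5$ and $1\le g\le p-2$, then $\mathcal B^p_g=A_0\mathcal B_g^0$. In particular, $H_*(B_k\Sigma_g;\mathbb Z)$ then has no $p$-torsion for $k<2p$. For $k=2p$ its $p$-primary torsion is one nonzero cyclic group, in degree $2p-2$.

For the torus at $p=3$,
$$\mathcal B_1^3=A_0\Big(\mathcal B_1^0-\frac{(1+t)tq^6}{1-Z^3}\Big).$$
So 3-torsion first occurs at $k=7$, with $1,2,1$ cyclic summands in degrees $4,5,6$.

The remaining surfaces are easier.

**Proposition D.** Let $\Sigma$ be the connected sum of $n+1$ projective planes, and let $\operatorname{char}\mathbb F\ne2$. Then
$$\mathcal E_\Sigma=\frac{1+s}{1+q}\big((1-q)^{-n}-1\big),\qquad\mathcal B_\Sigma=\frac{1+sq}{(1-q)^n(1-Z)}.$$

### Method

One complex of $\mathbb F[u]$-modules controls both $\exp_kX$ and $B_kX$. It is a filtered version of Randal-Williams's presentation of compactified configuration spaces by symmetric powers [RW]; compare also [GH]. For a surface it becomes a Tor complex over a divided power algebra, built from Tuffley's chain ring [T1]. At $u=0$ it gives the groups computed in [BS], so $\Theta$ is a reformulation of their answer.

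The new work is to determine the $\mathbb F[u]$-module structure. We use tilting modules for $SL_2$ to split the complex into a free part (§5) and one exceptional summand (§§6–7).

## 2. One complex for both problems

Regard $X$ as a finite pointed simplicial set. The spaces $\exp_kX$ and $\exp_k^*X$ are realizations of the corresponding levelwise constructions, because realization preserves colimits and finite products.

Over a commutative ring $R$, define simplicial algebras
$$W=R[\tau][x_\sigma]/(x_\sigma^2-\tau x_\sigma),\qquad\Omega(X)=R[u][\xi_\sigma]/(\xi_*,\ \xi_\sigma^2-u\xi_\sigma).$$
In simplicial degree $n$, the index $\sigma$ runs over $X_n$. All generators have *weight* 1.

**Lemma 1.** In weight $k$:

1. $W$ is the simplicial chain module of $\exp_kX\sqcup\{\emptyset\}$.
2. $W/\tau$ is the reduced chain module of the one-point compactification of $B_kX$.
3. $\Omega(X)$ is the chain module of $\exp^*_kX$, and $u$ is induced by inclusion.

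Moreover $W\cong\Omega(X)[x]/(x^2+ux)$, with $\tau=u+2x$.

*Proof.* The elements $\tau^{k-|S|}\prod_{\sigma\in S}x_\sigma$, for $|S|\le k$, form a basis of $W$ in weight $k$. Simplicial operators act on them as they act on subsets. This proves 1 and 2.

For 3, put $\eta_\sigma=u-\xi_\sigma$. Then $\eta_*=u$ and $\eta_\sigma^2=u\eta_\sigma$. Use the basis $u^{k-|S|}\prod_{\sigma\in S}\eta_\sigma$ with $*\notin S$.

For the last claim, substitute $x=x_*$, $\xi_\sigma=x_\sigma-x$ and $u=\tau-2x$. ∎

Thus $W=\Omega(X)\oplus x\,\Omega(X)$, which proves Theorem A(a). If 2 is invertible, we also get
$$W/\tau\cong\Omega(X)/u^2.\tag{4}$$

From now on $R=\mathbb F$. In all series, $s$ records weight and $t$ records homological degree.

By Smith normal form, a complex of finitely generated graded free $\mathbb F[u]$-modules is a sum of copies of $\mathbb F[u]$ and of *bars*. A bar of length $\ell\geq0$ is a complex
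$$\mathbb F[u]x'\to\mathbb F[u]x,\qquad x'\mapsto u^\ell x.$$
We count it by the monomial $s^{\operatorname{wt}x}t^{\deg x}$. The bars of positive length are determined by the homology as an $\mathbb F[u]$-module.

The union of the $\exp_k^*X$ is contractible [M, §2]. So $\Omega(X)$ has exactly one summand $\mathbb F[u]$, in bidegree $(0,0)$. Let $\beta_\ell$ count its bars of length $\ell\geq 1$, and let $\Theta$ be the series of $H_*(\Omega(X)/u)$. Then
$$\Theta=1+\sum_{\ell}(1+s^\ell t)\beta_\ell,\qquad\mathcal E_X=(1+s)\sum_\ell(1+\dots+s^{\ell-1})\beta_\ell.$$
For $X=\Sigma_g$, Poincaré duality and (4) give, in characteristic other than 2,
$$\mathcal B_{\Sigma_g}=1+s+(1+sq)\beta_1+(1+s)\sum_{\ell\ge2}(1+s^\ell t)\beta_\ell.$$
Eliminating $\beta_1$ gives (2) and (3). To prove Theorem B, it remains to show that these $\Theta$ and $\beta_\ell$ ($\ell\ge2$) are the series defined in §1.

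## 3. Small models

Let $\mathcal N$ denote normalized chains. We use the following classical facts [C]. For a simplicial commutative algebra $S$, the shuffle product makes $\mathcal NS$ a graded commutative dg algebra with natural divided powers in positive even degrees. In characteristic 2, all its elements of positive degree square to zero. If $S$ is the symmetric algebra on a simplicial vector space with one homology class, in degree 1 or 2, then $\mathcal NS$ is quasi-isomorphic to the exterior or divided power algebra generated by a representing cycle.

For a simplicial linear map $f:C\to S$, put
$$S/\!/f=\mathcal NS\otimes^L_{\mathcal N\operatorname{Sym}C}\mathbb F.$$
If $S$ is levelwise free over $\operatorname{Sym}C$, this computes $\mathcal N(S/(f))$, by the Eilenberg–Zilber theorem applied to the bar construction.

The functor $\operatorname{Sym}$ preserves simplicial homotopy equivalences. Hence $S/\!/f$ is invariant under weak equivalences of $C$ and of $S$. It also depends only on the homotopy class of $f$: a homotopy is a map out of the cylinder $C\otimes\mathbb F[\Delta^1]$, and both ends include by equivalences. These comparisons respect weights and the action of $u$.

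Take $C=\mathbb F[X]/\mathbb F*$, and define $\Delta:C\to\operatorname{Sym}^2C$ by $\sigma\mapsto\sigma^2$. The relations defining $\Omega(X)$ are monic in separate variables, so the freeness condition holds and
$$\Omega(X)\simeq(\operatorname{Sym}C)[u]\,/\!/\,(u\cdot\mathrm{id}-\Delta).\tag{5}$$
Over a field, a complex is equivalent to its homology, and a chain map is determined up to homotopy by its effect on homology. So (5) depends only on
$$\Delta_*:\tilde H_*X\to\pi_*\operatorname{Sym}^2C.$$

**Proof of Theorem A(b).** If 2 is invertible, $\pi_*\operatorname{Sym}^2C$ is the graded symmetric square of $\tilde H_*X$, and $\Delta_*$ is the reduced coproduct. So the cohomology ring determines the bars of $\Omega(X)$. Apply §2, using Poincaré duality for the oriented manifolds $B_kX$. ∎

**Proof of Theorem A(c).** Over $\mathbb F_2$, the map $\Delta$ is the squaring map, which is natural in $C$. Every class in $\tilde H_nX$ is represented by a linear map from the reduced chains of $S^n$, with $n\ge1$. For $S^n$, the map $\Delta$ factors through the diagonal $S^n\to S^n\wedge S^n$, which is zero on reduced homology. Hence $\Delta_*=0$, and we may drop $\Delta$ from (5).

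The connected Hopf algebra
$$H=\pi_*\operatorname{Sym}C=\bigoplus_wH_*(SP^wX,SP^{w-1}X)$$
has all squares of positive degree elements zero. It is therefore exterior, by Borel's theorem. Its bigraded series is $\prod_j(1+x_j)$, by Serre's description of $H^*(K(\mathbb Z,n);\mathbb F_2)$ and Nakaoka's theorem [N] that $Sq^I$ of the fundamental class has weight $2^{\operatorname{length}I}$.

Choose cycles $e_j$ representing the generators. They define a quasi-isomorphism of dg algebras $H\to\mathcal N\operatorname{Sym}C$. So (5) is the tensor product over $\mathbb F[u]$ of the complexes
$$\Lambda[e_j]\otimes\Gamma[\bar e_j][u],\qquad d\bar e_j^{(m)}=u^{w_j}e_j\bar e_j^{(m-1)}.$$
Here $\Gamma$ denotes a divided power algebra. The $j$th factor is $\mathbb F[u]$ plus bars of length $w_j$, counted by $x_j/(1-s^{w_j}tx_j)$. All later factors have zero differential modulo $u^{w_j}$. Splitting the product according to the first factor in which a bar is chosen gives the formula. ∎

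**Proof of Proposition D.** Here $\tilde H_*\Sigma$ is $n$-dimensional and lies in degree 1. So $\Delta_*=0$, and the preceding calculation applies with $n$ generators $x_j=q$. This gives $\mathcal E_\Sigma$.

Let $L$ be the orientation system of $\Sigma$, and let $C(L)$ be the simplicial vector space of chains with coefficients in $L$. Its basis vectors are defined up to sign, so their squares define a map $f:\mathbb F[\Sigma]\to\operatorname{Sym}^2C(L)$. The orientation system of $B_k\Sigma$ is the tensor product of $L$ over the $k$ points. As in Lemma 1, $\operatorname{Sym}C(L)/(f)$ computes Borel–Moore homology with these coefficients, so its series is $\mathcal B_\Sigma$.

Now $H_*(\Sigma;L)$ has dimensions $0,n,1$ and $H_*(\Sigma)$ has dimensions $1,n,0$. Thus $f$ is null-homotopic for degree reasons. The series is therefore the product of $(1+q)^n/(1-Z)$, from $\operatorname{Sym}C(L)$, and $(1+sq)/(1-q^2)^n$, from $\mathbb F\otimes^L_{\mathcal N\operatorname{Sym}\mathbb F[\Sigma]}\mathbb F$. ∎

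### The model for $\Sigma_g$

For the rest of the proof, $\mathbb F$ has odd characteristic $p$. We may assume it is algebraically closed.

Let $\Gamma=\Gamma[y]$ be the divided power Hopf algebra, with $|y|=2$. As an algebra it is $\bigotimes_r\mathbb F[y_r]/y_r^p$, where $y_r=y^{(p^r)}$. Let $P\to\mathbb F$ be the tensor product of the usual periodic resolutions. The algebra $\operatorname{Ext}_\Gamma(\mathbb F,\mathbb F)$ has monomial basis $\mathcal M$, with $a$ in cohomological degree $c(a)$ and internal degree $2d(a)$. Write $a^*$ for the dual basis of $\operatorname{Tor}=\operatorname{Tor}^\Gamma(\mathbb F,\mathbb F)$.

Let $z$ have weight 1 and degree 2. Let $y^{(m)}$ act on $\Gamma[z][u]$ as multiplication by $u^mz^{(m)}$. For a dg $\Gamma$-module $(C,D)$ define
$$\Omega(C)=(C\otimes\Gamma[z][u])\otimes_\Gamma P,$$
with the diagonal action and the differential $uD+d_P$. Internal degree $n$ in $C$ or $P$ counts as $q^n$, and resolution degree $i$ counts as $t^i$.

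Let $K=\Lambda[a,b]\otimes\Gamma[\bar a,\bar b]$, with $|a|=|b|=1$, $D\bar a=a$ and $D\bar b=b$. Let $y$ act on $K$ by multiplication by $ab$, and let $y^{(m)}$ act by zero for $m\ge2$.

**Lemma 2.** $\Omega(\Sigma_g)\simeq\Omega(K^{\otimes g})$.

*Proof.* In (5), replace $C$ by its homology, with basis $a_i,b_i,z$. We have $\Delta_*z=\pm2\sum a_ib_i$. After rescaling the $a_i$, the map in (5) is represented by
$$a_i'\mapsto ua_i,\qquad b_i'\mapsto ub_i,\qquad y\mapsto uz+\sum a_ib_i.$$
The induced map of normalized algebras preserves divided powers. So it restricts to the quasi-isomorphic subalgebras
$$\Lambda[a_i',b_i']\otimes\Gamma\longrightarrow\Lambda[a_i,b_i]\otimes\Gamma[z][u].$$
Resolve $\mathbb F$ over the source by the Koszul resolution tensored with $P$. The addition formula for divided powers gives the diagonal action. ∎

## 4. Tilting modules

Let $G=SL_2$, with standard representation $V$. Let $\nabla_n=\operatorname{Sym}^{n-1}V$, and let $T_n$ be the indecomposable tilting module of highest weight $n-1$. A superscript $[1]$ denotes Frobenius twist. We use the following standard facts ([D]; [J, II.3, II.4, II.E]).

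- Tilting modules are closed under tensor products and summands, as are modules with a $\nabla$-filtration. Tilting modules are determined by their characters.
- Higher Ext groups between tilting modules vanish. So their bounded homotopy category embeds fully faithfully in the derived category.
- $T_e=\nabla_e$ for $1\le e\le p$, and $\nabla_{pm}=T_p\otimes\nabla_m^{[1]}$.
- For $0<e<p$, the character of $T_{p+e}$ is $(x^e+x^{-e})$ times that of $T_p$.
- For $0\le e<p$, the module $T_{p+e}$ is projective over the first Frobenius kernel, and $T_{pm+e}=T_{p+e}\otimes T_m^{[1]}$ for $m\ge1$.

A *graded tilting module* is a sum of shifts $q^mT_n$. A vector of torus weight $w$ in $q^mT_n$ has degree $m+w$. We record such a module by its class $[T]$, a polynomial in $v=[V]$ whose coefficients are Laurent series in $q$. The algebra $\Gamma$ acts as the distribution algebra of the upper unipotent subgroup.

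Put $\mathsf h_i(T)=\operatorname{Tor}_i^\Gamma(T,\mathbb F)$. The exact sequence of $\Gamma$-modules
$$0\to qT\to V\otimes T\to q^{-1}T\to0\tag{6}$$
has a connecting map $\partial:\mathsf h_{i+1}(T)\to\mathsf h_i(T)$, which lowers internal degree by 2. Let $I_i(T)$ be its image. The map $\partial$ is the action of $\lambda_0$, so $\partial^2=0$.

**Lemma 3.** The series of $\mathsf h(T)$ and $I(T)$ are $h([T])$ and $\iota([T])$. For $i>0$, the space $\mathsf h_i(T_n)$ lies in positive internal degrees. For $r\geq0$,
$$\iota(T_{2p^r-1})=A_r,\qquad\iota(T_{p^{r+1}-1})=tq^{p^{r+1}}A_r,$$
and $\iota(T_n)=0$ for all other $n$.

*Proof.* For $0<e<p$ we have $T_e=q^{1-e}\mathbb F[y]/y^e$. So $\mathsf h(T_e)$ has series $q(q^{-e}+tq^e)A_0$.

For $0\le e<p$, the module $T_{p+e}$ is free over $\mathbb F[y]/y^p$. The quotient $T_{p+e}/yT_{p+e}$ has degrees $1-p\pm e$, with just one degree if $e=0$. These differ by less than $2p$, so $\Gamma$ acts trivially on the quotient.

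By change of rings, the series of $q^{-1}\mathsf h(T_{pm+e})$ is obtained from that of $q^{-1}\mathsf h(T_m)$ as follows: replace $q$ by $q^p$, keeping $t$ fixed, and multiply by $q^e+q^{-e}$ (by 1 if $e=0$). The polynomial $\sum m_Nq^N$ obeys the same recursion. Hence, for $p^r\le n<p^{r+1}$, the series of $\mathsf h(T_n)$ is
$$qA_r\sum_{N>0}m_N(q^{-N}+tq^N).\tag{7}$$
The recursion also shows that $\sum m_Nx^N$ is divisible by $x^{2p^r}-1$, and its exponents satisfy $|N|\le n$. So $m^{r'}_N=0$ for $r'\le r$, while $m_N^{r'}=m_N$ for $r'>r$ and $0<N<p^{r'}$. Thus (7) equals $h(T_n)$. The claim about positive degrees is visible in (7).

By (6), the series of $I(T)$ times $q(1+t)$ is $(q+q^{-1})h(T)-h(V\otimes T)$. Now $m_N(vf)=m_{N-1}(f)+m_{N+1}(f)$, and $m_0=m_0^r=m^r_{p^r}=0$. So only boundary terms survive in this difference. Using
$$(A_{r-1}-A_r)(q^{-p^r}+tq^{p^r})=(1+t)tq^{p^r}A_{r-1},$$
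they sum to $q(1+t)\iota(T)$.

Finally, the recursion gives $m_1(T_n)=1$ if $n=2p^r-1$, and $m_1(T_n)=0$ otherwise. The description of $m^{r'}_N$ above shows that $m^{r'}_{p^{r'}-1}(T_n)$ is 1 if $n=p^{r'}-1$, and 0 otherwise. This gives the listed values. ∎

### Modules over an exterior algebra

Let $\Lambda$ be the exterior Hopf algebra on $q^{-2}V$. By a *$\Lambda$-module* we mean a graded tilting module with a graded $G$-equivariant action of $\Lambda$. The highest weight vector of $q^{-2}V$ acts as a differential $D$ commuting with $\Gamma$. So a $\Lambda$-module is a dg $\Gamma$-module, compatibly with tensor products.

Put $E=q^3\Lambda$. It has a basis $\theta,\omega,\mathbf 1,\eta$ in degrees $3,2,0,-1$, with
$$D\theta=\omega,\qquad D\mathbf 1=\eta,\qquad y\mathbf 1=\omega.$$
Put $F=E/\mathbb F\eta$. Call a $\Lambda$-module *free* if it has the form $E\otimes T$, with $\Lambda$ acting trivially on $T$. Free modules are acyclic. By the tensor identity for Hopf algebras, $E\otimes M$ is free for every $\Lambda$-module $M$.

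The complex $K$ has homology $\mathbb F$. For each monomial $\phi\in\Gamma[\bar a,\bar b]$, choose $\tilde\phi\in\langle a,b\rangle\otimes\Gamma[\bar a,\bar b]$ with $D\tilde\phi=ab\phi$. By exactness, the nonzero vectors among $\tilde\phi,ab\phi,\phi,D\phi$ form a basis of $K$. Hence, as dg $\Gamma$-modules,
$$K\cong F\oplus\bigoplus_{m\ge1}(q^{2m}E)^{\oplus(m+1)}.$$
We use this to regard $K$ as a $\Lambda$-module. Its class is the series $K(v)$ of §1, and
$$K^{\otimes g}\cong F^{\otimes g}\oplus(\text{free}).\tag{8}$$
Since $H_*(\Omega(C)/u)=\mathsf h(C)\otimes\Gamma[z]$, Lemmas 2 and 3 give the formula for $\Theta$.

## 5. The free summands

**Lemma 4.** The homology of $\Omega(E\otimes T)$ is killed by $u^2$. Its bars of length 2 have series $Z\iota(T)/(1-Z)$.

*Proof.* The complex $\Omega(E\otimes T)$ is obtained from the dg $\Gamma[u]$-module $(E[u],uD)$ by an exact functor that preserves quasi-isomorphisms. The submodule $\langle\theta,\omega\rangle[u]$ and the corresponding quotient are each quasi-isomorphic to a module killed by $u$. This proves the first claim.

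The dg submodule generated by $\theta$ and $u\mathbf 1$ is acyclic. The quotient has basis $\mathbf 1,\omega,\eta,u\eta$. Up to shift it is the cone of the composite
$$\langle\mathbf 1,\omega\rangle\longrightarrow\mathbb F\longrightarrow\langle\eta,u\eta\rangle,\qquad\mathbf 1\mapsto1\mapsto u\eta.$$
Apply the functor and take homology. The middle term becomes $H=\mathsf h(T)\otimes\Gamma[z]$. The first map has image $\ker\partial$. The last term lies in a long exact sequence with connecting map $\pm z\partial:\eta H\to u\eta H$, because $y$ acts on $\Gamma[z][u]$ by $uz$. So the second map has kernel $\operatorname{im}(z\partial)$, which is contained in $\ker\partial$.

Let $\mathbf h=h(T)/(1-Z)$ and $\mathbf i=\iota(T)/(1-Z)$. Let $\mathbf r$ be the series of $\operatorname{im}(z\partial)\subset H$. The kernel of the composite has series $q^2(\mathbf h-\mathbf i)+\mathbf r$. Its cokernel is built from $u\eta\,(H/\ker\partial)$ and $\eta\ker(z\partial)$, with series $q^2\mathbf i$ and $q^{-1}\mathbf h-\mathbf r$.

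Let $b_1,b_2$ count the bars of lengths 1 and 2. Adding these contributions gives
$$b_1+(1+s)b_2=(q^2+q^{-1})\mathbf h.$$
Reducing modulo $u$ and using (6) gives
$$(1+q)b_1+(1+sq)b_2=(1+q)(q^2+q^{-1})\mathbf h-q^2(1+t)\mathbf i.$$
Therefore $s(1+t)b_2=q^2(1+t)\mathbf i$, that is, $b_2=Z\mathbf i$. ∎

## 6. The exceptional summand

Give $\theta,\omega,\mathbf 1,\eta$ the *positions* $1,0,0,-1$, and extend this grading to tensor products. Define *level* as (internal degree − position)/2. Then $D$ lowers position by 1 and preserves level, while $y$ raises level by 1. Let $M[1]$ denote $M$ with degree and position both raised by 1.

### Removing free summands

We first construct finite tilting resolutions $R(N)\to\nabla_N$. For $N<p$ take $R(N)=T_N$. For $N=pm$ take $T_p\otimes R(m)^{[1]}$.

For $m\ge1$ and $0<e<p$, the module $T_{p+e}\otimes\nabla_m^{[1]}$ is a summand of $V^{\otimes e}\otimes\nabla_{pm}$. So it has a $\nabla$-filtration, and its character gives an exact sequence
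$$0\to\nabla_{pm-e}\to T_{p+e}\otimes\nabla_m^{[1]}\to\nabla_{pm+e}\to0.$$
Lift the first map to a chain map $R(pm-e)\to T_{p+e}\otimes R(m)^{[1]}$, and let $R(pm+e)$ be its cone.

Let $\rho_n(x,b)=\sum_{N,c}[R(N)_c:T_n]\,x^Nb^c$ record the multiplicity of $T_n$. The construction gives, for $0<e<p$ and $n\ge1$,
$$\rho_e=\frac{x^e+bx^{2p-e}}{1-b^2x^{2p}},\qquad\rho_{pn+e}(x,b)=\rho_e(x,b)\,\rho_n(x^p,b).\tag{9}$$

**Lemma 5.** There are $\Lambda$-modules $X_l$ and graded tilting modules $M_l$, for $l\geq0$, with the following properties.

1. $X_0=\mathbb F$ and $F^{\otimes l}\cong X_l\oplus(\text{free})$.
2. There are exact sequences, split over $G$,
$$0\to X_l[-1]\to E\otimes M_l\to X_{l+1}\to0.\tag{10}$$
3. $M_l$ is a summand of $\bigoplus_{N-c=l+1}q^{N-1+c}R(N)_c$, where $R(N)_c$ is placed in position $c$.

*Proof.* Tensor $0\to\mathbb F[-1]\to E\to F\to0$ with the powers of $F$ and splice. This gives a resolution of $\mathbb F$ by the free, hence injective, modules $E\otimes F^{\otimes l}[l+1]$. Its $l$th module of cocycles is $F^{\otimes l}[l]$.

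The complex of $\Lambda$-socles computes $\operatorname{Ext}_\Lambda(\mathbb F,\mathbb F)=\operatorname{Sym}(q^2V^*)$. Its part in position $N-1$ is a bounded complex of tilting modules. The only cohomology of this part is $q^{2N-2}\nabla_N$, in cohomological degree $N-1$.

Suppose a component of the socle differential is an isomorphism between indecomposable summands. Then the corresponding map of free modules is injective on socles, so it is an isomorphism. Gaussian elimination splits off a contractible two-term complex of free modules. Perform all such eliminations, in increasing order of $l$. Call the remaining terms $E\otimes M_l[l+1]$ and the remaining cocycles $X_l[l]$. This gives 1 and 2.

The remaining socle complex is minimal. In position $N-1$ it is homotopy equivalent to a shift of $R(N)$, since the two are isomorphic in the derived category. A minimal complex is a summand of any homotopy equivalent complex. This gives 3. ∎

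### Counting

A *cut* is a pair $(a,j)$ with $a\in\mathcal M$ and $1\le j\le c(a)$. Think of it as the increasing list of costs of $a$, cut after the $j$th entry. Its *time* is $\kappa_j(a)$, its *position* is $j$, its *row* is $c(a)-j$, and its *level* is $d(a)$.

Put $Y_l=\theta\otimes I(M_l)$. It is graded by position, level and Tor degree. We call the Tor degree the row.

**Lemma 6.** In each position, row and level, $\dim Y_l$ is at most the number of cuts of time $l+1$.

*Proof.* Count with the monomial $\sigma^{\text{time}}\tau^{\text{position}}t^{\text{row}}q^{2\,\text{level}}$, giving $Y_l$ time $l+1$. Put $x=\sigma q$ and $b=\tau/\sigma$.

Take a summand $T_n$ of $R(N)_c$ and a class of internal degree $w$ in $I(T_n)$. Their contribution has time $N-c$, position $c+1$ and level $(w+N+1)/2$. By Lemma 5, the series of $\bigoplus Y_l$ is therefore coefficientwise at most $\sum_nbx\rho_n(x,b)\iota(T_n)$.

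Put
$$\Pi_r=\prod_{0\le i<r}\frac{1+bx^{2p^i}}{1-b^2x^{2p^{i+1}}}.$$
By (9), $bx\rho_{2p^r-1}=\Pi_{r+1}-\Pi_r$ and $bx\rho_{p^{r+1}-1}=bx^{p^{r+1}}\Pi_{r+1}$. By Lemma 3, the bound equals
$$\sum_{r\geq0}(\Pi_{r+1}-\Pi_r)A_r+\sum_{r\geq0}\Pi_{r+1}\cdot bx^{p^{r+1}}\cdot tq^{p^{r+1}}\cdot A_r.\tag{11}$$

This is exactly the series of cuts. Indeed, a cost $\kappa$ contributes $bx^{\kappa+1}$ if it lies before the cut, and $tq^{\kappa+1}$ if it lies after. Costs increase in the order $\lambda_0,\mu_0,\lambda_1,\mu_1,\dots$. The first sum in (11) counts cuts just after a factor $\lambda_r$ or $\mu_r$. The second counts cuts between the two costs of a factor $\mu_r$. ∎

The augmentation $\varepsilon:F^{\otimes l}\to\mathbb F$ is a quasi-isomorphism of dg $\Gamma$-modules, and so is its restriction to $X_l$. Filtering $X_g\otimes_\Gamma P$ by position gives a spectral sequence
$$E^1=(\mathsf h(X_g),D)\ \Longrightarrow\ \operatorname{Tor}.\tag{12}$$
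Here the total degree is position plus row.

**Proposition 7.** Equality holds in Lemma 6. The spectral sequence (12) degenerates at $E^2$. The $j$th stage of the induced filtration of $\operatorname{Tor}$ is spanned by the $a^*$ with $\nu(a)\le j$.

*Proof.* For a complex $C$ graded by position, regard $C\otimes_\Gamma P$ as a double complex with columns $C_j\otimes_\Gamma P$. Replace each column by its canonical truncation to homological degrees at most $i$, where $i\geq0$. Call the resulting total complex $Q_i(C)$. The functor $Q_i$ is exact on sequences that split in each position. The kernel of $Q_i\to Q_{i-1}$ computes the homology of row $i$ of the $E^1$ page.

*Step 1: $H_*Q_i(E\otimes M_l)$ is row $i$ of $Y_l$.* It suffices to treat a summand $T$ of $M_l$ lying in one position. By (6), row $i'$ of $\mathsf h(E\otimes T)$ has homology $\theta\otimes I_{i'}(T)$ at its left end, zero in the middle, and $\eta\otimes(\mathsf h_{i'}(T)/\ker\partial)$ at its right end. The full double complex is acyclic. So $d^2$ maps the left end of each row isomorphically to the right end of the next. After truncation, only the left end of row $i$ remains.

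*Step 2: equality in Lemma 6.* The sequences (10) give long exact sequences
$$H_cQ_i(E\otimes M_l)\to H_cQ_i(X_{l+1})\to H_cQ_i(X_l)\to H_{c-1}Q_i(E\otimes M_l).\tag{13}$$
Fix $i$ and a level $d$. At $l=0$, the dimension of $H_*Q_i(X_l)$ is the number of monomials of level $d$ with $c(a)\le i$.

In position $j$, the module $F^{\otimes l}$ is a sum of copies of $q^{l+2j}V^{\otimes(l-j)}$. By Lemma 3, its higher Tor groups lie in levels greater than $l/2$. So for $l\ge2d$, the group $H_*Q_i(X_l)$ is all of $\operatorname{Tor}$ in level $d$.

The total increase in dimension is thus the number of monomials of level $d$ with $c(a)>i$. This is the number of cuts of level $d$ and row $i$. By Step 1, Lemma 6 and (13), it is also the largest possible increase. Hence equality holds in Lemma 6, and the last map in (13) is always zero.

*Step 3: degeneration.* The middle maps of (13) are onto, and their untruncated versions are isomorphisms. Comparing with large $l$ shows that $H_*(X_g\otimes_\Gamma P)\to H_*Q_i(X_g)$ is onto for every $i$. So $H_*Q_i(X_g)\to H_*Q_{i-1}(X_g)$ is onto, with kernel row $i$ of $E^2$.

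By Step 2, the dimension of $H_cQ_i(X_g)$ in level $d$ counts the monomials of degree $c$ and level $d$ for which $c\le i$ or $\kappa_{c-i}(a)\le g$. This condition says that $c-\nu(a)\le i$. Therefore $E^2$ has one basis element for each $a\in\mathcal M$, in level $d(a)$, position $\nu(a)$ and row $c(a)-\nu(a)$. It has the same dimension as $\operatorname{Tor}$ in each level, so $E^2=E^\infty$.

*Step 4: the filtration.* Let $\mathrm{Fil}^j_g\subset\operatorname{Ext}_\Gamma(\mathbb F,\mathbb F)$ be the annihilator of stage $j-1$. Acyclic summands do not affect this filtration. So $\mathrm{Fil}^j_g$ consists of the classes that come from the hyper-Ext of the quotient complex $(F^{\otimes g})_{\ge j}$. Tensoring these quotients gives
$$\mathrm{Fil}^j_g\cdot\mathrm{Fil}^{j'}_{g'}\subset\mathrm{Fil}^{j+j'}_{g+g'}.$$
Each generator $\gamma=\lambda_r$ or $\mu_r$ spans its bidegree; note that $\lambda_i\lambda_{i'}$ has even level. Step 3, applied in genus $\kappa_j(\gamma)$, therefore gives $\gamma\in\mathrm{Fil}^j_{\kappa_j(\gamma)}$.

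Multiplying these relations according to the $\nu(a)$ smallest costs of $a$ gives $a\in\mathrm{Fil}_g^{\nu(a)}$. By the dimension count of Step 3, the monomials with $\nu(a)\ge j$ span $\mathrm{Fil}^j_g$. Dualizing finishes the proof. ∎

## 7. Restoring the variable $z$

Write $z_r=z^{(p^r)}$, and put $\Omega^r(C)=\Omega(C)/(z_r,z_{r+1},\dots)$. Let $\mathcal M_r$ be the set of monomials in the generators of index at least $r$. Let $\operatorname{Tor}^{(r)}$ be the span of their duals.

The complex $\Omega(\mathbb F)$ is a tensor product over $r$. Up to nonzero scalars, the differential of its $r$th factor is
$$(\lambda_r\mu_r^n)^*\mapsto u^{p^r}z_r(\mu_r^n)^*,\qquad(\mu_r^{n+1})^*\mapsto(u^{p^r}z_r)^{p-1}(\lambda_r\mu_r^n)^*.\tag{14}$$
Apply $\varepsilon$, and then project each factor of index less than $r$ onto its summand $\mathbb F[u]\cdot1$. This gives a chain map
$$\pi_r:\Omega^r(X_g)\to\operatorname{Tor}^{(r)}[u].$$

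Give $z$ level 1 and $u$ level 0. All these differentials and maps preserve level. We choose all decompositions homogeneous for level, weight and degree.

**Proposition 8.** The bars of positive length in $\Omega(X_g)$ are counted by the double sum in (1), with $w^\ell$ marking length $\ell$.

*Proof.* We prove by induction that $\Omega^r(X_g)=L_r\oplus C_r$ as complexes, where:

- $C_r$ is a sum of bars of length at most $p^r$;
- $L_r$ has zero differential and an $\mathbb F[u]$-basis $\hat a$, for $a\in\mathcal M_r$, with $\pi_r\hat a=u^{\nu(a)}a^*$.

The complex $\Omega^0(X_g)$ is the Rees complex of the position filtration. Its bars of length $\ell$ correspond to the differentials $d^\ell$ of (12). So the case $r=0$ is Proposition 7.

Put $S=\mathbb F[z_r]/z_r^p$. As a module, $\Omega^{r+1}(X_g)=\Omega^r(X_g)\otimes S$. Its differential is $d=d_0+\delta$, where $d_0$ is the old differential. The map $\delta$ is $S$-linear and divisible by $u^{p^r}z_r$, because each $z^{(m)}$ occurs in the differential together with $u^m$.

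*The old bars persist.* Write $C_r\otimes S=C'\oplus C''$, where $d_0:C''\to C'$ is injective with cokernel killed by $u^{p^r}$. The component $\phi:C''\to C'$ of $d$ is $d_0$ composed with an automorphism congruent to the identity modulo $z_r$. Hence $u^{p^r}\phi^{-1}$ is defined without inverting $u$. All other components of $d$ are divisible by $u^{p^r}z_r$. So
$$L'=(1-\phi^{-1}\mathrm{pr}_{C'}d)(L_r\otimes S),\qquad\tilde C'=d\phi^{-1}C'$$
are well-defined submodules, congruent modulo $z_r$ to $L_r\otimes S$ and $C'$.

The module $L'$ consists of those $x\in(L_r\otimes S)\oplus C''$ with $\mathrm{pr}_{C'}dx=0$. It is therefore a subcomplex. We obtain a decomposition of complexes
$$\Omega^{r+1}(X_g)=L'\oplus(C''\oplus\tilde C'),$$
whose second summand is isomorphic to $(C_r\otimes S,d_0)$.

*The differential on $L'$.* The module $L'$ is free over $S[u]$ on lifts of the $\hat a$, and its differential is divisible by $z_r$. The map $\pi_r$ lifts to an $S[u]$-linear chain map
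$$\pi:L'\to\operatorname{Tor}^{(r)}[u]\otimes S,$$
where the target has the differential (14). Write $\pi=\pi^0+\pi^+$, where $\pi^0\hat a=u^{\nu(a)}a^*$ and $\pi^+$ is divisible by $z_r$.

Say that $a\in\mathcal M_r$ has type 1 if $\lambda_r$ divides it, and type 0 otherwise. Modulo $p^{r+1}$, its level is $p^r$ times its type. So a level-preserving map divisible by $z_r$ has only two kinds of matrix entries:

- multiples of $z_r$, from type 1 to type 0;
- multiples of $z_r^{p-1}$, from type 0 to type 1.

The composite of two such maps is zero. Thus $\pi d=d\pi$ reduces to $\pi^0d=d\pi^0$. Since $\pi^0$ is injective, (14) determines $d$ on $L'$. For $a\in\mathcal A_r$, up to nonzero scalars,
$$d\,\widehat{\lambda_ra}=u^{p^r+\nu(\lambda_ra)-\nu(a)}z_r\,\hat a,\qquad d\,\widehat{\mu_ra}=u^{(p-1)p^r+\nu(\mu_ra)-\nu(\lambda_ra)}z_r^{p-1}\,\widehat{\lambda_ra}.$$
Also $d\hat a=0$ for $a\in\mathcal M_{r+1}$.

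So $L'$ is the sum of $L_{r+1}=\langle\hat a:a\in\mathcal M_{r+1}\rangle[u]$ and of new bars. The new bars have targets $z_r^i\hat a$, for $1\le i<p$, and $z_r^{p-1}\widehat{\lambda_ra}$. The bidegree of $\hat a$ is $\langle a\rangle$, so these bars are counted by the numerators with index $r$ in (1). The map $\pi_{r+1}$ has the required form on $L_{r+1}$.

*The bound on lengths.* The number $\nu(a)$ is the largest size of a submultiset of costs with sum at most $g$. Adding one cost raises it by 0 or 1. Also, the cost of $\lambda_r$ is smaller than either cost of $\mu_r$. Hence
$$0\le\nu(\lambda_ra)-\nu(a)\le1,\qquad|\nu(\mu_ra)-\nu(\lambda_ra)|\le1.$$
All new lengths therefore lie between 1 and $p^{r+1}$. This completes the induction.

Each bar created at step $r$ is later tensored with $\mathbb F[z_{r'}]/z_{r'}^p$ for every $r'>r$. This multiplies its series by $1/(1-Z^{p^{r+1}})$. Finally, $\Omega^r(X_g)$ agrees with $\Omega(X_g)$ in weights below $p^r$, so we may pass to the limit. ∎

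**Proof of Theorem B.** By (8) and Lemma 5, $K^{\otimes g}\cong X_g\oplus(E\otimes T)$ for a graded tilting module $T$. By (10),
$$[X_{l+1}]=[E][M_l]-q^{-1}[X_l],\qquad[E]=qv+q^3+q^{-1}.$$
Solving this recursion gives
$$[T]=f_g-\sum_{l<g}(-q)^{l+1-g}[M_l].$$
By Proposition 7, the series $q^3\iota(M_l)$ of $Y_l$ is the sum of
$$q^{2d(a)+j}t^{c(a)-j}=s^j[a]$$
over the cuts $(a,j)$ of time $l+1$. Hence $\iota(T)=J$.

Lemma 4 and Proposition 8 now show that (1) counts the bars of length at least 2 in $\Omega(\Sigma_g)$. We found $\Theta$ in §4. By §2, formulas (2) and (3) follow.

For fixed $k$ the integral homology groups are finitely generated. So the rational Betti numbers equal the mod $p$ Betti numbers for all large $p$, which gives the statement in characteristic 0. ∎

## 8. Small genus and comparisons

**Proof of Corollary C.** Let $1\le g\le p-2$. Then $\nu(a)=1$ if $\lambda_0$ divides $a$, and $\nu(a)=0$ otherwise. The coefficients $m_N(K^g)$ vanish for $N\ge p$, and $m_N(f_g)$ vanishes for $N\ge p-1$. So $\Theta$ and $J$ are $A_0$ times their values in characteristic 0.

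By the proof of Proposition 8, the generators of the bars in the double sum of (1), together with the unit, have series
$$\frac{\sum_a\langle a\rangle}{1-Z}=A_0\frac{1+q^3}{1-Z}.$$
If $p\ge5$, all these bars have length at least 2. Then (3) gives $\mathcal B^p_g=A_0\mathcal B_g^0$.

If $p=3$, the second family with $r=0$ has length $p-2=1$, and all the others have length at least 2. That family has series $A_0q^3Z^2/(1-Z^3)$. Omitting it subtracts $(s+q)$ times this series from (3), which gives the stated formula.

A $p$-primary cyclic summand of $H_i(B_k\Sigma_g;\mathbb Z)$ contributes $(1+t)s^kt^{2k-i-1}$ to $\mathcal B^p_g-\mathcal B^0_g$. The torsion statements now follow from
$$A_0=1+(1+t)tq^{2p}+O(s^{4p}),\qquad\mathcal B_1^0=1+s(1+t)^2+O(s^2).\qquad∎$$

The formulas agree with the following earlier results, none of which was used in the proofs.

- For a wedge of $n$ circles, Theorem A(c) gives $(1+s)\big((1-q)^{-n}-1\big)/(1+q)$. This recovers Tuffley's generating function [T1].
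- For $S^2$, the bar counted by $Z^{k-1}$ has length greater than 1 exactly when $p\mid k-1$. This matches $H_{2k-2}(\exp_kS^2;\mathbb Z)=\mathbb Z\oplus\mathbb Z/(k-1)$ from [T2].
- For the torus, (3) simplifies to
$$\mathcal B^0_1=\frac{(1+sq)(1+q)(1+tq^2)}{(1-q^2)^2(1-Z)}+\frac{s+q}{1+q}.$$
The coefficient of $s^6t^7$ is 9. This is the rank of $H^5(B_6\Sigma_1)$ found by Napolitano and quoted in [IR].
- Corollary C recovers the distinction between $p=3$ and $p\ge5$ found in [IR]. It arises because a family of bars of length $p-2$ has length 1 exactly when $p=3$.
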